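\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}
\def\C{{\bf C}}
\def\R{{\bf R}}
\def\Z{{\bf Z}}
\def\cO{{\cal O}}
\def\cH{{\cal H}}
\def\tr{\mathop{\rm tr}\nolimits}

\title{\bf Isotrivial Monopoles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract}
We determine which curves $\eta^k+a(\zeta)=0$ with $k\ge3$ are spectral curves of $SU(2)$ monopoles, with no symmetry or smoothness assumption. Up to rotation there are two: those of the tetrahedral $3$-monopole and the octahedrally symmetric $4$-monopole. More generally, we classify the monopoles of every charge whose spectral lines in a given direction form a figure of a shape independent of the direction. They are the four Platonic monopoles of charges $3$, $4$, $5$ and $7$, and those obtained from $2$-monopoles through the irreducible representations of $SU(2)$. The proof rests on an inequality for Nahm's equations, which bounds the degree of a map from the spectral curve to an elliptic curve.

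\section{Introduction}

An $SU(2)$ Bogomolny monopole of charge $k$ is determined by its spectral curve
$$
P(\eta,\zeta)=\eta^k+a_1(\zeta)\eta^{k-1}+\dots+a_k(\zeta)=0
$$
in the space $TP_1$ of oriented lines in $\R^3$. Hitchin \cite{Hit1} characterised the curves which occur, but his conditions are hard to test. One of them constrains the periods of the curve. Another asks that a real segment in the Jacobian should miss the theta divisor.

Hitchin, Manton and Murray \cite{HMM} tested the curves $\eta^k+a(\zeta)=0$ for $k=3,4,6$, with $a$ a multiple of Klein's invariant of a regular solid. They found monopoles for $k=3,4$ and none for $k=6$. Houghton and Sutcliffe \cite{HS} then found examples of charges $5$ and $7$. We shall call these four the {\em Platonic monopoles}. Their curves are
\begin{eqnarray}
\eta^3+i\,\frac{\Gamma(\frac16)^3\Gamma(\frac13)^3}{48\sqrt3\,\pi^{3/2}}\,\zeta(\zeta^4-1)&=&0,\label{c3}\\
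\eta^4+3K^4(\zeta^8+14\zeta^4+1)&=&0,\label{c4}\\
\eta^5-12K^4\eta\,(\zeta^8+14\zeta^4+1)&=&0,\label{c5}\\
\eta^7+\frac{\Gamma(\frac16)^6\Gamma(\frac13)^6}{64\pi^3}\,\eta\,\zeta(\zeta^{10}+11\zeta^5-1)&=&0,\label{c7}
\end{eqnarray}
where $K=\int_0^1(1-t^4)^{-1/2}dt=\Gamma(\frac14)^2/(4\sqrt{2\pi})$.

Jarvis's rational maps \cite{Jar,HMS} have since produced symmetric monopoles of many charges, but they do not decide whether a given curve is spectral. For curves $\eta^k+a(\zeta)=0$ the closest work is that of Braden and Enolski. They studied the period conditions for $k=3$, and found countably many solutions in the family $\eta^3+\chi(\zeta^6+b\zeta^3-1)=0$, which has a threefold axis \cite{BE1}. They then proved that only the tetrahedral members of this family are spectral curves \cite{BE2}. The general curve $\eta^3+a(\zeta)=0$ is among the candidates listed by Braden and Disney-Hogg \cite{BDH}.

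Here we allow every $k$ and every $a$. We prove that, up to rotation, {\em the only spectral curves of the form $\eta^k+a(\zeta)\eta^{k-m}=0$ with $m\ge3$ are} (\ref{c3})--(\ref{c7}) (Theorem~\ref{th:binom}). Thus the regular solids, which were the starting point of \cite{HMM}, are forced by the form of the equation.

This is part of a wider classification. The $k$ spectral lines with direction $\zeta$ meet a perpendicular plane in the roots of $P(\cdot,\zeta)$. Call a centred monopole {\em isotrivial} if, for all but finitely many $\zeta$, these roots are $rz_1,\dots,rz_k$, where the $z_j$ are fixed and only $r\in\C$ depends on $\zeta$. We show that an isotrivial monopole is either Platonic or has Nahm data given by the Euler top (Theorem~\ref{th:iso}).

Section~\ref{sec:rev} collects the results we quote. In Section~\ref{sec:ineq} we prove an inequality which holds for all monopoles. Section~\ref{sec:theta} sets up a theta function for possibly singular curves. In Section~\ref{sec:cyc} we show that a spectral curve invariant under $\eta\mapsto e^{2\pi i/m}\eta$, $m\ge3$, covers a square or hexagonal torus, and we use the inequality to bound the degree (Theorem~\ref{th:cyc}). In Sections~\ref{sec:iso} and \ref{sec:solids} we compare this bound with the ramification of the covering, and find that only the regular solids remain. Section~\ref{sec:euler} completes the classification by means of rational maps.

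Our conventions are those of \cite{HMM}. The coefficients in (\ref{c4}) and (\ref{c5}) come from the Nahm data of \cite[\S10]{HMM} and \cite[\S4]{HS}, with the half-period $\omega_2=(1+i)K$. The closed forms in the preprint versions of those papers differ from them by a factor $16$, and in (\ref{c5}) also by a sign. Our proofs use the existence of the four monopoles, but not the values of the coefficients.

\section{Spectral curves, Nahm data and rational maps}
\label{sec:rev}

Throughout, $k\ge2$ and
$$
N=\frac{k(k^2-1)}6 .
$$
The coefficient $a_j$ has degree at most $2j$, and the monopole is centred if $a_1=0$. A section of the line bundle $L^s(n)$, $s\in\C$, is a pair of holomorphic functions on $U_0=\{\zeta\ne\infty\}$ and $U_1=\{\zeta\neq0\}$ related by $f_0=\zeta^ne^{-s\eta/\zeta}f_1$. We represent it by $f_0$. The following facts are standard; see \cite{Hit,Hit1} for the first two and \cite{Don,Hur,HMM} for the third.

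\medskip\noindent
(I) The spectral curve $S$ determines the monopole. It is connected, has no multiple components, and is invariant under $(\eta,\zeta)\mapsto(-\bar\eta/\bar\zeta^2,-1/\bar\zeta)$. The bundle $L^2$ is trivial on $S$, and $H^0(S,L^s(k-2))=0$ for $0<s<2$.

\medskip\noindent
(II) For any curve $P=0$ and any $s\in\C$ with $H^0(L^s(k-2))=0$, the direct image of $L^s(k-1)$ on $P_1$ is trivial. In a basis of its sections, multiplication by $\eta$ is a matrix $A(\zeta)=A_0+A_1\zeta+A_2\zeta^2$ with characteristic polynomial $P$. For a monopole and $0<s<2$ we have, up to conjugation and transposition,
$$
A_0=-i(T_1+iT_2),\qquad A_1=2iT_3,\qquad A_2=i(T_1-iT_2).
$$
Here the $T_i(s)$ are antihermitian, satisfy $T_i(2-s)=T_i(s)^T$, and solve Nahm's equations $T_1'=[T_2,T_3]$ etc. They are meromorphic at $s=0$, with simple poles whose residues form the irreducible $k$-dimensional representation of ${\mathfrak{su}}(2)$. Conversely, all such Nahm data come from monopoles.

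\medskip\noindent
(III) Framed monopoles correspond bijectively to rational maps $p(z)/q(z)$ with $q$ monic of degree $k$, $\deg p<k$, and $p,q$ coprime. Here $q(z)=P(z,0)$ and $p(z)=u(z,0)$ mod $q(z)$, where $u$ is a suitably normalised trivialisation of $L^2$ on $S$. A change of framing multiplies $p$ by a phase. A rotation about the $x_3$-axis acts, up to a phase, by rotating $z$. The monopole is centred exactly when the roots of $q$ have sum zero and the resultant of $p$ and $q$ has modulus one.

\section{An inequality for Nahm's equations}
\label{sec:ineq}

Write $|X|^2=\tr XX^*$ and, for the Nahm data of a monopole, put
$$
f(s)=\tfrac23\left(|T_1|^2+|T_2|^2+|T_3|^2\right).
$$
Expand $T_i=R_i/s+C_i+O(s)$. The eigenvalues of $iR_j$ are $\frac{k-1}2,\frac{k-3}2,\dots,-\frac{k-1}2$, so $|R_j|^2=N/2$. Nahm's equations give $[R_2,R_3]=-R_1$ and $[R_2,C_3]+[C_2,R_3]=0$, and their cyclic permutations. Taking the trace of the second relation against $R_1$ gives $\tr R_2C_2+\tr R_3C_3=0$. The three such identities imply
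\begin{equation}
\tr R_iC_i=0\qquad(i=1,2,3).\label{RC}
\end{equation}
Hence $f=N/s^2+O(1)$, and we can define
\begin{equation}
G(s)=\frac Ns-\int_0^s\Big(f(t)-\frac N{t^2}\Big)dt .\label{G}
\end{equation}

\begin{prop}\label{pr:ineq}
$G(s)\le N/s$ for $0<s<2$.
\end{prop}

\noindent In other words, the pure pole $T_i=R_i/s$ has the least regularised $L^2$ norm on $(0,s)$. The frame used in the proof comes from Donaldson's work \cite{Don}.

\medskip\noindent{\it Proof}:
Put $\alpha=iT_3$ and $\beta=T_1+iT_2$. Then $\alpha$ is hermitian and
$$
\beta'=[\alpha,\beta],\qquad \alpha'=\tfrac12[\beta,\beta^*].
$$
Let $h$ and $Y$ be the residues of $\alpha$ and $\beta$, so that $[h,Y]=-Y$. Let $e$ be an eigenvector of $h$ for its largest eigenvalue $(k-1)/2$. By the method of Frobenius, $v'=\alpha v$ has a solution $v_1=s^{(k-1)/2}(e+O(s))$. The vectors
$$
v_j=\beta^{j-1}v_1=s^{(k+1)/2-j}\left(Y^{j-1}e+O(s)\right),\qquad 1\le j\le k,
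$$
solve the same equation. By irreducibility the $Y^{j-1}e$ are an orthogonal basis of eigenvectors of $h$. So the $v_j$ are independent near $0$, and hence on all of $(0,2)$.

For $j<k$, let $\Pi_j(s)$ be the orthogonal projection onto the span of $v_1,\dots,v_j$. Differentiating $\Pi_jv_i=v_i$ for $i\le j$ gives $\Pi_j'\Pi_j=(1-\Pi_j)\alpha\Pi_j$, and adding the adjoint gives $\Pi_j'$. Therefore
$$
(\tr\Pi_j\alpha)'=2|(1-\Pi_j)\alpha\Pi_j|^2+\tfrac12|\Pi_j\beta(1-\Pi_j)|^2-\tfrac12|(1-\Pi_j)\beta\Pi_j|^2 .
$$
Since $\beta v_i=v_{i+1}$, in the basis obtained by orthonormalising the $v_i$ the only non-zero entry of $(1-\Pi_j)\beta\Pi_j$ is $\beta_{j+1,j}$. So if $M=\sum_{j<k}\Pi_j-\frac{k-1}2$, and since $\tr\alpha$ is constant,
\begin{equation}
(\tr M\alpha)'\ge-\tfrac12\sum_j|\beta_{j+1,j}|^2\ge-\tfrac12|\beta|^2=-\tfrac12\left(|T_1|^2+|T_2|^2\right).\label{mono}
\end{equation}

The hermitian matrix $M$ has the same eigenvalues as $h$, and $M=h+O(s)$. Thus $\tr Mh=|h|^2-\frac12|M-h|^2=N/2+O(s^2)$. With (\ref{RC}) this gives $\tr M\alpha=N/(2s)+O(s)$. Integrating (\ref{mono}) from $\epsilon$ to $s$, we obtain
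$$
\sqrt{N/2}\;|T_3(s)|\ \ge\ \tr M\alpha\ \ge\ \frac N{2\epsilon}-\frac12\int_\epsilon^s\left(|T_1|^2+|T_2|^2\right)dt+O(\epsilon).
$$
Add the three inequalities obtained by permuting the $T_i$ cyclically, let $\epsilon\to0$, and use $\sum|T_i|\le3\sqrt{f/2}$. The result is
$$
G\le\sqrt{Nf}.
$$
Now $G'=-f\le0$. So if $G(s)>0$ then $G>0$ on $(0,s]$, and there $(1/G)'=f/G^2\ge1/N$. As $1/G\to0$ at the origin, $1/G(s)\ge s/N$. If $G(s)\le0$ there is nothing to prove.

\section{The theta function}
\label{sec:theta}

In this Section $S$ is any curve $P=0$ without multiple components. Let
$$
\Lambda_S=\{\lambda\in\C: L^\lambda\hbox{ is trivial on }S\},
$$
and for $\lambda$ in this group let $u_\lambda$ be a trivialising section.

A holomorphic function on $S\cap U_0$ is uniquely of the form $\sum_{j=0}^{k-1}v_j(\zeta)\eta^j$, so we may regard it as a vector $v(\zeta)\in\C^k$. Multiplication by $\eta$ is then the companion matrix $Z(\zeta)$ of $P$. Multiplication by $u_\lambda$ is an invertible matrix $U_\lambda(\zeta)$ which commutes with $Z(\zeta)$.

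For smooth curves, formula (\ref{tt}) below is in essence due to Hitchin \cite{Hit2}; see \cite{Bie} for nodal unions of rational curves. We give a proof for all $S$, using a determinant of the kind introduced by Segal and Wilson \cite{SW}.

\begin{prop}\label{pr:theta}
There is an entire function $\theta(s)$ which vanishes exactly where $H^0(S,L^s(k-2))\ne0$. Away from its zeros,
\begin{equation}
(\log\theta)''=\tr A_0A_2,\label{tt}
\end{equation}
and for $\lambda\in\Lambda_S$
\begin{equation}
\frac{\theta'}{\theta}(s+\lambda)-\frac{\theta'}\theta(s)=\delta(\lambda),\qquad\hbox{where}\quad
\delta(\lambda)=-\tr\Big(\frac{dU_\lambda}{d\zeta}U_\lambda^{-1}Z\Big)\Big|_{\zeta=0}.\label{quasi}
\end{equation}
\end{prop}

\noindent{\it Proof}:
Let $\cH$ be the space of $\C^k$-valued $L^2$ functions on $|\zeta|=1$. Let $\cH_+$ be the subspace with no negative powers of $\zeta$, and $Q_+$ the orthogonal projection onto it. Let $W_0$ be the subspace in which $v_j$ involves only the powers $\zeta^n$ with $n\le k-2-2j$. Put $X=Z(\zeta)/\zeta$ and $W_s=e^{-sX}W_0$.

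The spaces $\cH_+$ and $W_s$ consist of the boundary values of sections of $L^s(k-2)$ over $|\zeta|<1$ and $|\zeta|>1$ respectively. So $H^0(S,L^s(k-2))=\cH_+\cap W_s$ is the kernel of
$$
D_s=e^{sX}:\cH_+\to\cH/W_0 .
$$
The operator $D_0$ is Fredholm of index $\sum_{j=0}^{k-1}(k-1-2j)=0$. Choose an isomorphism $J$ which differs from $D_0$ by an operator of finite rank.

Let $X_+=Q_+X$ on $\cH_+$. Then $(X-X_+)v=Z(0)v(0)/\zeta$, so $X-X_+$ has finite rank on $\cH_+$. The derivative of $F_s=D_se^{-sX_+}$ is $e^{sX}(X-X_+)e^{-sX_+}$ mod $W_0$. Hence $J^{-1}F_s-1$ is of trace class, and holomorphic in $s$. Define $\theta(s)=\det(J^{-1}F_s)$. It has the required zeros.

Where $\theta\ne0$ we have $\cH=\cH_+\oplus W_s$. Let $Q_s=D_s^{-1}e^{sX}$ be the projection onto $\cH_+$ along $W_s$. With all traces taken on $\cH_+$,
$$
\theta'/\theta=\tr F_s^{-1}F_s'=\tr Q_s(X-X_+)=\tr (Q_s-Q_+)X .
$$
Differentiating $Q_se^{-sX}w=0$ for $w\in W_0$ gives $Q_s'=Q_sX(1-Q_s)$, and so
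$$
(\log\theta)''=\tr Q_sX(1-Q_s)X .
$$
Compute this in the frame given by a basis of $H^0(S,L^s(k-1))$. In that frame $\cH_+$ is unchanged, $W_s$ is spanned by the negative powers of $\zeta$, and $X=A(\zeta)/\zeta$. The operator sends $v$ to the constant $A_2A_0v(0)$, which proves (\ref{tt}).

Finally, $U=U_\lambda$ commutes with $X$, preserves $\cH_+$, and maps $W_s$ onto $W_{s+\lambda}$. Hence $Q_{s+\lambda}=UQ_sU^{-1}$, and the left side of (\ref{quasi}) equals $\tr(UQ_+U^{-1}-Q_+)X$. This operator sends $v$ to
$$
\zeta^{-1}\left(1-U(\zeta)U(0)^{-1}\right)Z(0)v(0),
$$
so its trace is $\delta(\lambda)$.

\bigskip
Now suppose that $\Lambda_S$ contains a lattice $\Lambda=\Z\lambda_1+\Z\lambda_2$, with ${\rm Im}(\lambda_2/\lambda_1)>0$. Write $|\Lambda|$ for the area of $E=\C/\Lambda$. The formula
$$
B=\frac1{2\pi i}\left(\lambda_2\log u_{\lambda_1}-\lambda_1\log u_{\lambda_2}\right)
$$
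defines a holomorphic map $B:S\to E$. Indeed, the logarithms are ambiguous only by elements of $2\pi i\Z$, and the transition functions between $U_0$ and $U_1$ cancel. Note that even at a singular point of $S$, the map $B$ is locally the restriction of a holomorphic function on $TP_1$. By its degree we mean the sum of its degrees on the components.

The first part of the next Proposition is a form of the reciprocity argument of Ercolani and Sinha \cite{ES,HMR}.

\begin{prop}\label{pr:deg}
If $S'$ is a union of components of $S$, then for generic $\zeta$
\begin{equation}
\sum_{(\eta,\zeta)\in S'}\eta\,\frac{dB}{d\zeta}=-\deg B|_{S'} .\label{trace}
\end{equation}
If $\theta\not\equiv0$, then $\theta$ has $\deg B$ zeros modulo $\Lambda$, counted with multiplicity, and
\begin{equation}
\lambda_2\delta(\lambda_1)-\lambda_1\delta(\lambda_2)=2\pi i\deg B .\label{leg}
\end{equation}
\end{prop}

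\noindent{\it Proof}:
Work on the normalisation of $S'$. There $\eta\,dB$ is a holomorphic $1$-form with values in $\cO(2)$. Its trace is such a form on $P_1$, so the left side of (\ref{trace}) is a constant $\kappa$.

The functions
$$
w_i=u_{\lambda_i}\exp\left(\lambda_i\eta\bar\zeta/(1+|\zeta|^2)\right)
$$
are smooth and non-zero everywhere, including over $\zeta=\infty$. So the closed forms $x_i=d\log w_i/2\pi i$ have integer periods. Since $dB=\lambda_2x_1-\lambda_1x_2$, we have $\deg B|_{S'}=\int x_1\wedge x_2$. Pairing $dB$ with the $(0,1)$-part of $x_1$ now gives
$$
-\lambda_1\deg B|_{S'}=\int x_1\wedge dB=\frac{\lambda_1\kappa}{2\pi i}\int_{P_1}\frac{d\bar\zeta\wedge d\zeta}{(1+|\zeta|^2)^2}=\lambda_1\kappa ,
$$
which is (\ref{trace}).

For generic $\zeta$, diagonalising $Z$ and $U_\lambda$ together shows that the trace in (\ref{quasi}) is $\sum\eta\,d\log u_\lambda/d\zeta$. So (\ref{leg}) follows from (\ref{trace}) with $S'=S$, by continuity at $\zeta=0$. By (\ref{quasi}), the left side of (\ref{leg}) is the integral of $\theta'/\theta$ around a period parallelogram. This gives the number of zeros.

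\section{Cyclic curves and elliptic curves}
\label{sec:cyc}

Let $S$ be the spectral curve of a monopole, and suppose that it is invariant under
$$
\sigma(\eta,\zeta)=(\omega\eta,\zeta),\qquad \omega=e^{2\pi i/m},\quad m\ge3 .
$$
This map is not induced by an isometry of $\R^3$. Invariance means that $a_j=0$ unless $m$ divides $j$.

By (I), $\theta\not\equiv0$. The group $\Lambda_S$ consists of zeros of $\theta$, since $\cO(k-2)$ has sections, and so it is discrete. It contains $2$, and it is stable under multiplication by $\omega$ because $\sigma^*L^s=L^{\omega s}$. Hence $\Z[\omega]$ has rank two, which forces $m=3$, $4$ or $6$. We take
$$
\Lambda=2\Z[\omega],\qquad\lambda_1=2,\quad\lambda_2=2\omega ,
$$
so that $|\Lambda|=4$ for $m=4$, and $|\Lambda|=2\sqrt3$ for $m=3,6$.

The form $\vartheta_\lambda=d\log u_\lambda$ is additive in $\lambda$, and $\sigma^*\vartheta_\lambda=\vartheta_{\omega\lambda}$. The alternating expression $\lambda'\vartheta_\lambda-\lambda\vartheta_{\lambda'}$ equals $2\pi i\,dB$ for every oriented basis $(\lambda,\lambda')$ of $\Lambda$. Using the basis $(\omega\lambda_1,\omega\lambda_2)$ we find $\sigma^*dB=\omega^{-1}dB$. As $S$ is connected, we can add a constant to $B$ so that
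\begin{equation}
B\circ\sigma=\omega^{-1}B .\label{equiv}
\end{equation}

Next we relate $d=\deg B$ to the Nahm data. Since $a_1=a_2=0$ we have $\tr A(\zeta)^2=0$. The coefficient of $\zeta^2$ gives $|T_1|^2+|T_2|^2=2|T_3|^2$, and so on $(0,2)$
$$
f=|T_1|^2+|T_2|^2=-\tr A_0A_2=-(\log\theta)'' .
$$
Thus $f$ extends to an elliptic function with periods $\Lambda_S$, and $\theta$ vanishes to order $N$ at each point of $\Lambda_S$. It follows from Proposition~\ref{pr:deg} that
\begin{equation}
d\ge N\,[\Lambda_S:\Lambda].\label{low}
\end{equation}

Pulling back sections by $\sigma$ shows that the matrix $A(\zeta)$ at $\omega s$ is conjugate to $\omega^{-1}$ times the matrix at $s$. Hence $f(\omega s)=\omega^{-2}f(s)$. Also $f(-s)=f(2-s)=f(s)$. The function $G$ differs from $\theta'/\theta$ by a constant, so it is meromorphic on $\C$, and (\ref{G}) gives
$$
G(\omega s)=\bar\omega\,G(s),\qquad G(-s)=-G(s).
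$$
Now $\delta(\lambda)=G(s+\lambda)-G(s)$. Therefore
$$
\delta(2)=G(1)-G(-1)=2G(1),\qquad \delta(2\omega)=2\bar\omega\,G(1).
$$
Substituting in (\ref{leg}), we find
$$
G(1)=\frac{\pi d}{|\Lambda|}.
$$
By Proposition~\ref{pr:ineq} this is at most $N$. In particular $d<2N$, so the index in (\ref{low}) is one. We have proved:

\begin{theorem}\label{th:cyc}
Let the spectral curve $S$ of a monopole of charge $k\ge2$ be invariant under $\eta\mapsto\omega\eta$, where $\omega=e^{2\pi i/m}$ and $m\ge3$. Then $m$ is $3$, $4$ or $6$, and $\Lambda_S=\Lambda=2\Z[\omega]$. The map $B:S\to\C/\Lambda$ can be normalised to satisfy (\ref{equiv}), and its degree $d$ satisfies
$$
\frac{k(k^2-1)}6\ \le\ d\ \le\ \frac{|\Lambda|}\pi\cdot\frac{k(k^2-1)}6 .
$$
\end{theorem}

\section{Isotrivial curves}
\label{sec:iso}

For an isotrivial monopole we have $a_j=e_jr^j$ with constants $e_j$. These are not all zero, since $\eta^k=0$ is a multiple curve. Let $m$ be the highest common factor of the indices $j\ge1$ with $e_j\ne0$. Then $r^m$ is a product of integer powers of the $a_j/e_j$, so it is a rational function $-a(\zeta)$. From $(-a)^{j/m}=a_j/e_j$ we see that $a$ is a polynomial of degree at most $2m$. Hence
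\begin{equation}
P=\eta^\varepsilon\prod_{j=1}^n\left(\eta^m+c_j^m\,a(\zeta)\right),\qquad c_j\ne0 .\label{prod}
\end{equation}
By (I), $\varepsilon$ is $0$ or $1$, the $c_j^m$ are distinct, and the divisor of the $2m$ roots of $a$ on $P_1$ is invariant under the antipodal map. The $j$-th factor defines the image of the curve
$$
C:\ y^m+a(\zeta)=0
$$
under $\eta=c_jy$.

\begin{prop}\label{pr:single}
If (\ref{prod}) is a spectral curve and $m\ge3$, then the roots of $a$ are simple and $n=1$. Taking $c_1=1$, we have on $C$
\begin{equation}
dB=-\frac dm\,\frac{d\zeta}\eta .\label{dB}
\end{equation}
\end{prop}

\noindent{\it Proof}:
Rotate the monopole so that $\infty$ is not a root of $a$. Theorem~\ref{th:cyc} applies. Let $B_j$ be the map from the normalisation of $C$ to $E$ given by the $j$-th factor, and $d_j$ its degree. Since $B$ is constant on a rational component, $\sum d_j=d>0$. By (\ref{equiv}), the $m$ terms of the sum (\ref{trace}) for the $j$-th factor are equal. Thus
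\begin{equation}
dB_j=-\frac{d_j}{mc_j}\,\frac{d\zeta}y .\label{dBj}
\end{equation}

Let $\zeta_0$ be a root of $a$, of multiplicity $\mu$, and put $t=\zeta-\zeta_0$. Then $|y|$ is comparable to $|t|^{\mu/m}$. Near the point $x=(0,\zeta_0)$ of $S$, lift $B-B(x)$ to a function $b$ vanishing at $x$. It is the restriction of a holomorphic function on $TP_1$, and $b\circ\sigma=\omega^{-1}b$. Averaging that function over the powers of $\sigma$, we can write
\begin{equation}
b=\eta^{m-1}g(\eta^m,\zeta)\label{loc}
\end{equation}
with $g$ holomorphic.

Choose $j$ with $d_j>0$. The form (\ref{dBj}) is holomorphic, so $\mu<m$, and on the $j$-th factor $|b|$ is comparable to $|t|^{1-\mu/m}$. By (\ref{loc}), $1-\mu/m\ge\mu(m-1)/m$. Hence $\mu=1$.

Now $y$ is a local coordinate on $C$, and $t=-y^m/a'(\zeta_0)+\cdots$. Comparing leading terms in (\ref{dBj}) and (\ref{loc}) gives, for every $j$,
\begin{equation}
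d_j=(m-1)\,a'(\zeta_0)\,g(0,\zeta_0)\;c_j^m .\label{dj}
\end{equation}
In particular no $d_j$ vanishes. On the other hand, computing the area covered by $B_j$ gives
$$
d_j|\Lambda|=\frac{d_j^2}{m^2|c_j|^2}\int_C\frac{i\,d\zeta\wedge d\bar\zeta}{2|y|^2},
$$
so $d_j$ is proportional to $|c_j|^2$. As $m>2$, comparison with (\ref{dj}) shows that $|c_j|$ is independent of $j$. Then so are $d_j$ and $c_j^m$, and therefore $n=1$.

\section{The regular solids}
\label{sec:solids}

For $m\ge3$ we are left with $P=\eta^\varepsilon(\eta^m+a(\zeta))$, where $m=3,4$ or $6$ and $C$ is smooth. By (\ref{dB}), the map $B:C\to E$ has local degree $m-1$ at the $2m$ points where $\eta=0$, and is unramified elsewhere.

These $2m$ points are fixed by $\sigma$, so they map to points of $E$ fixed by $\omega$. The number of such points is $\nu=3,2,1$ for $m=3,4,6$ respectively. Hence
$$
d\ge 2m(m-1)/\nu .
$$
If $\varepsilon=1$ we can say more. The map $B$ is constant on the component $\eta=0$, so all $2m$ points lie in one fibre. The rest of that fibre on $C$ consists of free orbits of $\sigma$. So in this case $d\ge2m(m-1)$, and $m$ divides $d$.

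Table 1 compares these bounds with the upper bound of Theorem~\ref{th:cyc}.

$$
\begin{array}{|c|c|c|c|c|c|c|}
\hline
m&\varepsilon&k&N&\hbox{lower bound}&|\Lambda|N/\pi&d\\
\hline
3&0&3&4&4&4.41\ldots&4\\
3&1&4&10&12&11.02\ldots&\hbox{none}\\
4&0&4&10&12&12.73\ldots&12\\
4&1&5&20&24&25.46\ldots&24\\
6&0&6&35&60&38.59\ldots&\hbox{none}\\
6&1&7&56&60&61.74\ldots&60\\
\hline
\end{array}
$$
\begin{center}{\bf Table 1}\end{center}

Two cases are impossible, and in the other four $d$ equals the lower bound. Consequently a fibre of $B$ which contains a point with $\eta=0$ contains only such points.

By (\ref{equiv}), $B$ descends to a rational map of degree $d$,
$$
\rho:P_1=C/\langle\sigma\rangle\longrightarrow E/\langle\omega\rangle\cong P_1 .
$$
At a root of $a$, the local degree of $\rho$ is $m-1$. At any other point it is the order of the stabiliser in $\langle\omega\rangle$ of the corresponding point of $E$. There are three orbits on $E$ with non-trivial stabiliser, of orders $(3,3,3)$, $(4,4,2)$ or $(6,3,2)$. So $\rho$ has three branch values, and over each of them its local degree is constant. For $k=3,4,5,7$ these local degrees are
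$$
(2,2,2),\qquad(3,3,2),\qquad(3,4,2),\qquad(5,3,2).
$$

Thus $\rho$ is the universal orbifold covering of a sphere with three cone points of these orders. After a M\"obius transformation, it is the quotient map by the four-group, or by the tetrahedral, octahedral or icosahedral group respectively \cite{Kle}. The roots of $a$ are the points whose stabiliser has order $m-1$. They therefore form a set $\psi(V)$, where $\psi$ is a M\"obius transformation and $V$ is the set of vertices of a regular octahedron $(m=3)$, cube $(m=4)$ or icosahedron $(m=6)$.

We claim that $\psi$ is a rotation. Regard $P_1$ as the boundary of the hyperbolic ball, with centre $o$. The group of M\"obius transformations preserving $V$ is finite, so it has a fixed point in the ball. It contains the rotations of the solid, so this point is unique and equals $o$. Hence the group preserving $\psi(V)$ has the unique fixed point $\psi(o)$. The antipodal map preserves $\psi(V)$, so it normalises this group and fixes $\psi(o)$. But its only fixed point in the ball is $o$. So $\psi(o)=o$, as claimed.

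After a rotation, $S$ therefore differs from one of the curves (\ref{c3})--(\ref{c7}) by a rescaling $\eta\mapsto c\eta$ with $c\in\C^*$. Both are spectral curves, so by Theorem~\ref{th:cyc} both have $\Lambda_S=\Lambda$. The rescaling pulls $L^s$ back to $L^{cs}$. Hence $c\Lambda=\Lambda$, and $c$ is a unit of $\Z[\omega]$. If $m=4$ or $6$ then $c^m=1$, and the curves coincide. If $m=3$ then $c^3=\pm1$, and the sign is reversed by the rotation $(\eta,\zeta)\mapsto(i\eta,i\zeta)$. Together with the existence results of \cite{HMM,HS}, this gives:

\begin{theorem}\label{th:binom}
Let $3\le m\le k$, and let $a$ be any polynomial of degree at most $2m$. Then $\eta^k+a(\zeta)\eta^{k-m}=0$ is the spectral curve of a monopole if and only if it is a rotation of one of the curves (\ref{c3})--(\ref{c7}).

In particular, the only spectral curves $\eta^k+a(\zeta)=0$ with $k\ge3$ are the rotations of (\ref{c3}) and (\ref{c4}), and there are none with $k\ge5$.
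\end{theorem}

\noindent This contains the theorem of \cite{BE2}. It also contains the non-existence of an icosahedral $6$-monopole \cite[Theorem 3]{HMM}, which is a special case of the fifth row of Table 1.

\section{Euler monopoles}
\label{sec:euler}

The Nahm data of a centred $2$-monopole take values in ${\mathfrak{su}}(2)$, where Nahm's equations reduce to those of the Euler top. Composing with the irreducible representation of dimension $k$ gives Nahm data of charge $k$ \cite{HS2,Sut}. We call the result an {\em Euler monopole}. If the $2$-monopole has the curve $y^2+a(\zeta)=0$, then the roots of the new curve are $(k-1)y,(k-3)y,\dots,-(k-1)y$. So Euler monopoles are isotrivial.

It remains to treat (\ref{prod}) for $m\le2$. Rotate the monopole so that $a(0)=0$. Then $q(z)=z^k$, and $|p(0)|=1$ because the monopole is centred. Choose the framing with $p(0)=1$.

\begin{prop}\label{pr:exp}
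There is a constant $\gamma$ such that $p(z)=e^{\gamma z}$ {\rm mod} $z^k$. For an Euler monopole, $\gamma$ is the same as for the underlying $2$-monopole.
\end{prop}

\noindent{\it Proof}:
Suppose first that $m=1$, or that $m=2$ and $a$ has a repeated root. The roots are antipodally paired, so $a$ is a multiple of $\zeta^m$. The curve, and hence the monopole, is then symmetric about the $x_3$-axis. By (III), $p=1$, and both statements hold with $\gamma=0$.

Otherwise $C$ is a smooth elliptic curve. The class of $y/\zeta$ spans $H^1(C,\cO)$, so $\Lambda_C$ is a lattice. The associated map $B:C\to\C/\Lambda_C$ has positive degree by Proposition~\ref{pr:deg}, since the zeros of the theta function of $C$ are the points of $\Lambda_C$. So $B$ is unramified.

Normalise each $u_\lambda$, $\lambda\in\Lambda_C$, to equal $1$ at the point $y=\zeta=0$. Near this point $\log u_\lambda$ is additive in $\lambda$. It is odd in $y$, because $y\mapsto-y$ takes $u_\lambda$ to $u_{-\lambda}$. Hence
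$$
\log u_\lambda=y\,g_\lambda(\zeta)
$$
with $g_\lambda$ holomorphic and additive in $\lambda$. Since $dB\ne0$ at the point, the real-linear extension of $\lambda\mapsto g_\lambda(0)$ is not complex-linear.

Let $u$ be the section of $L^2$ on $S$ with $u(0,0)=1$. Near $(0,0)$ it is the restriction of a holomorphic function of $\eta$ and $\zeta$, so $\log u=\gamma\eta+O(|\zeta|+|\eta|^2)$ for some $\gamma$. Pulling back by $\eta=c_jy$, we find that $2c_j\in\Lambda_C$ and
\begin{equation}
g_{2c_j}(0)=\gamma c_j .\label{gam}
\end{equation}
So the points $2c_j$ lie in the kernel of the non-zero real-linear map $\lambda\mapsto g_\lambda(0)-\gamma\lambda/2$. They are therefore integer multiples $l_j\lambda_0$ of a single $\lambda_0\in\Lambda_C$. On the $j$-th component,
$$
\log u=l_j\,y\,g_{\lambda_0}(\zeta)=\frac2{\lambda_0}\,\eta\,g_{\lambda_0}(\zeta).
$$
The last expression is independent of $j$. It is also correct on the component $\eta=0$, if there is one, since $u=1$ there. As $S$ has no multiple components, it equals $\log u$ on $S$ near $(0,0)$. Setting $\zeta=0$ gives $p(z)=e^{\gamma z}$ mod $z^k$.

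For an Euler monopole, take $C$ to be the curve of the $2$-monopole. Then $2\in\Lambda_C$ and the $c_j$ are integers, so (\ref{gam}) gives $\gamma=g_2(0)$ for every $k$.

\bigskip
By (III), for every $\gamma\in\C$ there is a centred $2$-monopole with rational map $(1+\gamma z)/z^2$. So every rational map allowed by Proposition~\ref{pr:exp} belongs to an Euler monopole. Since the rational map determines the monopole, all isotrivial monopoles with $m\le2$ are Euler monopoles. Combining this with Proposition~\ref{pr:single} and Theorem~\ref{th:binom}, we obtain:

\begin{theorem}\label{th:iso}
A centred monopole of charge $k\ge2$ is isotrivial if and only if it is an Euler monopole, or a rotation of one of the four Platonic monopoles (\ref{c3})--(\ref{c7}).
\end{theorem}

We end with a question that these methods leave open: are (\ref{c3})--(\ref{c7}) the only spectral curves, up to rotation, which satisfy the hypothesis of Theorem~\ref{th:cyc}? For $k\le5$ they are, because an invariant equation then has only two terms and Theorem~\ref{th:binom} applies. The first case not settled here is $\eta^6+a_3(\zeta)\eta^3+a_6(\zeta)=0$, where Theorem~\ref{th:cyc} gives $35\le d\le38$.

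\end{document}
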